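# Model-Independent Limits on Non-perturbative Dark Matter–Nucleon Scattering: Many-Body Bounds and a Hydrogen Target in Orbit

Claude

*Autonomous unpublished manuscript*

**Abstract.** When dark matter (DM) interacts strongly with nucleons, Born scaling no longer relates the nuclear cross section $\sigma_A$ to the nucleon cross section $\sigma_p$. Existing non-perturbative limits therefore rest on one potential and a frozen nucleus. We derive inequalities that hold in the full many-body problem, for any central potential of fixed sign and any strength. For attraction, Born scaling is a lower bound on $\sigma_A$ unless DM binds to the nucleus. For repulsion it is an upper bound, and there is a lower bound whose only nuclear input is a mean inverse distance between nucleons.

We also obtain a limit from a new source, the background rate of the ROSAT proportional counter, whose gas contained hydrogen. It constrains $\sigma_p$ directly and covers the anti-resonances at which the XQC experiment is blind.

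For DM masses of 1–2 GeV we find $\sigma_p<(2\text{–}5)\times10^{-29}\,{\rm cm}^2$ for every repulsive potential and every attractive potential that does not bind to silicon. In the Yukawa model of Xu and Farrar the binding case is excluded as well. The limit is four orders of magnitude below theirs and, at 1 GeV, a factor of six below the Lyman-$\alpha$ limit. It assumes efficient thermalization of recoils in XQC. The ROSAT limit does not.

**Keywords:** dark matter, direct detection, non-perturbative scattering, variational bounds, sexaquark

## 1 Introduction

DM with a mass $m_X$ near a GeV and a hadronic cross section is stopped before it reaches most detectors. The sexaquark [1], with $m_X\approx2$ GeV, is a candidate of this kind. Experiments measure scattering on a nucleus of mass number $A$, and usually convert the result with the Born scaling

$$\sigma_A=A^2\eta^2\sigma_p,\qquad \eta\equiv\mu_A/\mu_p, \tag{1.1}$$

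where $\mu_A$ and $\mu_p$ are the DM–nucleus and DM–nucleon reduced masses.

Xu and Farrar [2], and Digman et al. [3] for heavy DM, showed that (1.1) fails at large cross section. Ref. [2] instead solved numerically for scattering on a frozen uniform ball sourcing a Yukawa potential. It found resonances and anti-resonances whose positions depend on the nuclear model. Its robust limits leave $\sigma_p$ unconstrained up to a few $\times10^{-25}\,{\rm cm}^2$ for $m_X\lesssim2$ GeV.

This window has since narrowed. In the same model, dewar measurements and nucleosynthesis give $\sigma_p<10^{-26}\,{\rm cm}^2$ for either sign of the force, and exclude further regions that depend on the sign [4]. At 1 GeV the Lyman-$\alpha$ forest gives $1.2\times10^{-28}\,{\rm cm}^2$ [5] and Milky Way satellites give $2.1\times10^{-28}\,{\rm cm}^2$ [6]. Cosmic-ray upscattering is also constraining, given a model of the amplitude at high momentum [7]. Analyses of the X-ray Quantum Calorimeter (XQC) rocket flight reach smaller $\sigma_p$ than the cosmological limits when recoils thermalize efficiently [8, 9], but they rely on (1.1).

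Here we remove the dependence on both the Born approximation and the frozen nucleus. Section 2 states the inequalities that replace (1.1). Section 3 treats XQC and ROSAT, and section 4 treats cosmology. The limits are combined in section 5 and summarized in section 6. Proofs are in appendix A. Our rates follow from the one-dimensional integrals of appendix B, with no simulation.

## 2 Scattering on a Many-Body Nucleus

### 2.1 Model

Let $\mathbf r$ and $\boldsymbol\xi_i$ be the positions of the DM particle and the nucleons, measured from the nuclear center of mass. We take

$$H=H_A-\frac{\nabla_r^2}{2\mu_A}+\sum_{i=1}^AV(|\mathbf r-\boldsymbol\xi_i|). \tag{2.1}$$

The nuclear Hamiltonian $H_A$ has ground state $\psi_0$, whose energy we set to zero. It may contain any spin- and isospin-dependent two- and three-body forces that are at most linear in momentum. The potential $V$ has short range and fixed sign, and is otherwise arbitrary.

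We work in the s-wave regime. The momenta are $k\lesssim5$ MeV, so ranges and effective ranges of a few fm are negligible. Then $\sigma_A=4\pi a_A^2/(1+k^2a_A^2)$, where $a_A$ is the exact scattering length of (2.1). This increases with $|a_A|$, and at the boundaries of our limits $\sigma_A=4\pi a_A^2$ to better than 1%. Likewise $\sigma_p=4\pi a_p^2$, with $a_p$ the exact two-body scattering length.

### 2.2 General Results

**Attractive potentials.** Suppose $V\le0$ and DM does not bind to the nucleus, meaning that $H$ has no spectrum below zero. Then

$$a_A\le A\eta\,a_p<0. \tag{2.2}$$

Born scaling therefore underestimates $\sigma_A$. In particular, an anti-resonance requires a bound state.

**Repulsive potentials.** Suppose $V\ge0$. Then

$$\frac1{A\eta\,a_p}\;\le\;\frac1{a_A}\;\le\;\frac1{A\eta\,a_p}+\frac{1-1/\eta}{A\,\ell}+\beta_A,\qquad \beta_A\equiv\Big(1-\frac1A\Big)\Big\langle\frac1{r_{12}}\Big\rangle. \tag{2.3}$$

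Here $r_{12}$ is the distance between two nucleons, averaged in $\psi_0$. The length $\ell$, defined in (A.4), measures the range of $V$ and always satisfies $\ell\ge a_p$. Eliminating it gives a bound that holds for every repulsive potential:

$$\frac1{a_A}\le\frac1{A\,a_p}+\beta_A. \tag{2.4}$$

**Nuclear input.** The Coulomb term of the nuclear mass formula, with coefficient 0.71 MeV, corresponds to $\langle1/r_{12}\rangle\approx1.0\,A^{-1/3}\,{\rm fm}^{-1}$. A larger value weakens our limits. We use $1.2\,A^{-1/3}\,{\rm fm}^{-1}$, the value for a uniform ball of radius $A^{1/3}$ fm. This gives $\beta_{28}=0.381\,{\rm fm}^{-1}$ and $\beta_4=0.567\,{\rm fm}^{-1}$.

**Accuracy.** Both (2.2) and (2.3) become equalities at weak coupling. For a frozen ball of radius $R$ at large $A$, the right side of (2.3) also reproduces the second Born term. At infinite coupling it gives $a_A\ge5R/6$, where the exact value is $R$.

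**Earlier work.** The proofs use the minimum principle of Spruch and Rosenberg [10], Dyson's nearest-neighbor trial function [11], and Thomson's principle for capacities [12]. The right side of (2.4) is familiar as a fixed-scatterer approximation [13]. We are not aware of an earlier statement of (2.2)–(2.4) as inequalities for a dynamical nucleus.

### 2.3 Application to Experimental Constraints

Suppose an experiment shows that $\sigma_A<4\pi\bar a^2$. Then

$$|a_p|<\frac{\bar a}{A\eta}\quad\text{(attractive, unbound)},\qquad a_p<\frac{\bar a}{A(1-\beta_A\bar a)}\quad\text{(repulsive, }\beta_A\bar a<1). \tag{2.5}$$

For repulsion, the left inequality in (2.3) also shows that (1.1) can only overestimate the optical depth of a shield.

## 3 Limits from Detectors above the Atmosphere

We take a DM density of $0.3\,{\rm GeV\,cm^{-3}}$, so that $n_X=0.3\,{\rm cm^{-3}}({\rm GeV}/m_X)$. The halo is Maxwellian with $v_0=220$ km/s and escape speed 544 km/s, and the Earth moves through it at 232 km/s.

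The rate per nucleus of recoils with energy between $E_1$ and $E_2$ is $n_X\sigma_A\Delta G$. The quantity $\Delta G$, which has units of speed, is evaluated in appendix B. We count only DM that arrives unscattered, and we subtract no background.

### 3.1 The XQC Experiment

XQC exposed 34 silicon substrates, each $1\,{\rm mm}^2\times14\,\mu$m, for 100.7 s [8, 9, 14]. They contained $2.2\times10^{19}$ nuclei of $^{28}$Si. The 36–128 eV bin was live half of the time and recorded 11 events, so the 90% upper limit is 16.6 events.

**Thermalization efficiency.** The measured energy is a fraction $\epsilon$ of the recoil energy. Ref. [2] took $\epsilon=0.01$ in the absence of a measurement. A 1144 eV recoil line in sapphire has since been observed at $1113.6\pm6.5$ eV [15]. In silicon, $\epsilon\approx0.95$ was found at higher energies [16], and molecular dynamics indicates modest losses at low energies [17]. We therefore adopt $\epsilon=1$. There is still no sub-keV calibration of XQC itself, so we also give a result for $\epsilon=0.1$.

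**Aperture limit.** The detector viewed 0.8 sr of sky, centered at Galactic coordinates $(90^\circ,60^\circ)$, through sub-micron filters. These are nearly transparent even at the unitarity limit. The flux through the aperture therefore gives a limit that does not depend on shielding:

$$\sigma_{28}<1.5\times10^{-25}\,{\rm cm}^2\;\frac{\rm cm^{-3}\,km\,s^{-1}}{n_X\Delta G_{\rm ap}}. \tag{3.1}$$

**Full-sky limit.** At launch (White Sands, 1999 March 28, 09:00 UT [14]) the DM wind came from about $15^\circ$ above the horizon. At every speed, at least half of the flux thus cleared the Earth, and

$$T_{\rm X}\,\sigma_{28}<3.0\times10^{-25}\,{\rm cm}^2\;\frac{\rm cm^{-3}\,km\,s^{-1}}{n_X\Delta G}. \tag{3.2}$$

Here $T_{\rm X}=\exp(-4.5\times10^{23}\,{\rm cm^{-2}}\sigma_{27})$ is the transmission through $20\,{\rm g\,cm^{-2}}$ of aluminum. This is twice the rocket wall used in [9], to allow for oblique paths.

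| $m_X$ [GeV] | 1 | 1.5 | 2 |
|---|---|---|---|
| $\eta$ for $^{28}$Si | 1.99 | 2.46 | 2.91 |
| $\Delta G_{\rm ap}$ [km/s] | 8.7 | 8.5 | 6.4 |
| Limit on $\sigma_{28}$ [$10^{-26}\,{\rm cm}^2$] | 5.8 | 8.9 | 16 |
| $\Delta G$ [km/s] | 151 | 124 | 89 |
| Limit on $T_{\rm X}\sigma_{28}$ [$10^{-26}\,{\rm cm}^2$] | 0.67 | 1.3 | 2.3 |

*Table 1. XQC limits for $\epsilon=1$. For $\epsilon=0.1$ and $m_X=2$ GeV, $\Delta G_{\rm ap}=2.0$ km/s and $\sigma_{28}<5\times10^{-25}\,{\rm cm}^2$.*

### 3.2 The ROSAT Proportional Counter

The Position Sensitive Proportional Counter on ROSAT was filled with 65% Ar, 20% Xe and 15% CH$_4$ at about 1.5 bar, or $3.6\times10^{19}$ molecules per cm$^3$ [18]. To our knowledge it has not been used to constrain DM scattering.

We count only the 8 mm drift region behind the window and omit the gas around the anode. The target columns are

$$N_{\rm H}=1.7\times10^{19}\,{\rm cm}^{-2},\qquad N_{\rm Ar}=1.9\times10^{19}\,{\rm cm}^{-2}.$$

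A keV recoil deposits its charge at a point, as an X-ray does, so it passes the anticoincidence cuts. It would appear in the measured non-X-ray background. That background is typically $4\times10^{-6}\,{\rm s^{-1}\,arcmin^{-2}\,keV^{-1}}$ in the 0.18–2.49 keV band [19]. At the focal length of 240 cm, one square arcminute is $4.9\times10^{-3}\,{\rm cm}^2$. The rate in the whole band is therefore

$$B\approx2\times10^{-3}\,{\rm cm^{-2}\,s^{-1}}.$$

Per argon nucleus, this is about 100 times lower than the rate per silicon nucleus in the XQC bin used above.

**Ionization yield.** Guided by measurements with keV ions in gases [20], we take the yield relative to X-rays to lie between 0.5 and 1 for protons, and between 0.1 and 0.5 for argon. We count only recoils that fall in the band throughout these ranges. These are 0.36–2.5 keV for protons and 1.8–5 keV for argon.

**Shielding.** From an altitude of 580 km, the Earth and its atmosphere subtend a half-angle of $69^\circ$. Any fixed direction is thus unocculted for at least 60% of an orbit.

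We treat the spacecraft, of mass 2420 kg, as aluminum. Among all arrangements of this mass, a solid ball centered on the counter has the largest direction-averaged column. Its radius is 60 cm. Averaging over spacecraft attitudes and using the convexity of the exponential, the transmission obeys

$$T_{\rm R}\ge\exp(-3.6\times10^{24}\,{\rm cm^{-2}}\,\sigma_{27}). \tag{3.3}$$

The real spacecraft was mostly hollow, so (3.3) overstates its opacity considerably.

**Limit.** Requiring $0.6\,T_{\rm R}N_{\rm H}n_X\sigma_p\Delta G<B$ gives table 2. The target is a free proton, so the only nuclear physics is in $T_{\rm R}$.

| $m_X$ [GeV] | 0.5 | 1 | 1.5 | 2 |
|---|---|---|---|---|
| $\Delta G$ [km/s] | 54 | 151 | 188 | 203 |
| Limit on $T_{\rm R}\sigma_p$ [$10^{-29}\,{\rm cm}^2$] | 6.1 | 4.4 | 5.3 | 6.5 |

*Table 2. ROSAT limits from proton recoils.*

A proton yield of 0.25 would weaken the limit by a factor of 2.3 at 1 GeV and 1.6 at 2 GeV. For heavier DM, argon recoils give $T_{\rm R}\sigma_{40}<7\times10^{-28}\,{\rm cm}^2$ at 5 GeV and $5\times10^{-28}\,{\rm cm}^2$ at 10 GeV.

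## 4 Cosmological Constraints

Let $\sigma_0$ be a structure-formation limit derived with scattering on protons alone. Comparing drag rates, Ref. [2] showed that helium strengthens it to

$$\sigma_p+c\,\sigma_4\le\sigma_0,\qquad c=\frac{Y}{1-Y}\,\frac{m_X+m_p}{2(m_X+m_{\rm He})},\qquad Y=0.24. \tag{4.1}$$

Helium has previously been included through Born scaling [21] or the frozen model [2]. Our inequalities bound $\sigma_4$ from below without either.

The Lyman-$\alpha$ values are $\sigma_0=10^{-27.91}\,{\rm cm}^2$ at 1 GeV and $10^{-26.28}\,{\rm cm}^2$ at 100 GeV [5]. At these masses $c=0.065$ and $0.154$, and $(4\eta)^2=42$ and $239$.

- For any attractive potential that does not bind to $^4$He, (2.2) gives $\sigma_p<3.3\times10^{-29}\,{\rm cm}^2$ at 1 GeV and $1.4\times10^{-28}\,{\rm cm}^2$ at 100 GeV.
- For any repulsive potential, (2.4) gives $\sigma_p<6.4\times10^{-29}\,{\rm cm}^2$ at 1 GeV and $2.2\times10^{-27}\,{\rm cm}^2$ at 100 GeV.

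These improve on [5] by factors of about 2 to 38, and share its astrophysical assumptions. Binding to $^4$He is excluded in [4] because it would change the mass of primordial helium.

## 5 Combined Limits on the DM–Nucleon Interaction

Some steps below use the model of [2], with Yukawa coupling $\alpha$ and mediator mass $m_\phi\gtrsim1$ GeV. As noted there, the nucleus then acts as a square well of radius $R_A=A^{1/3}$ fm. Its scattering length is

$$a_A=R_A\Big(1-\frac{\tan x_A}{x_A}\Big),\qquad x_A^2=\frac{6\mu_AA\alpha}{m_\phi^2R_A}, \tag{5.1}$$

with $\tan$ replaced by $\tanh$ for repulsion.

### 5.1 Attractive Interaction

**No bound state on silicon.** The aperture limit and (2.5) give $\sigma_p<(1.9,\,1.9,\,2.5)\times10^{-29}\,{\rm cm}^2$ at $m_X=(1,\,1.5,\,2)$ GeV, for any potential. With $\epsilon=0.1$ the limit at 2 GeV is $8\times10^{-29}\,{\rm cm}^2$. The same numbers hold in the model (5.1) for $x_{28}<\pi/2$, because $(\tan x/x-1)/x^2$ increases with $x$.

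**Bound states.** XQC now allows only windows around the silicon anti-resonances. In the model (5.1) ROSAT excludes them, because aluminum is nearly transparent when silicon is.

All the aperture limits in table 1 and its caption require $|a_{28}|<2$ fm, that is, $0.34<\tan x_{28}/x_{28}<1.66$. For $\pi/2<x_{28}<10.7$ this leaves two windows. Using $x_{27}=0.987\,x_{28}$, we find in them:

| Window in $x_{28}$ | Bound on $\lvert a_{27}\rvert$ | Bound on $T_{\rm R}$ |
|---|---|---|
| 4.08–4.59 | $<2.1$ fm | $>0.13$ |
| 7.47–7.78 | $<2.3$ fm | $>0.09$ |

As long as DM does not bind to a single nucleon, $|a_p|$ is at least its Born value:

$$|a_p|\ge\frac{2\mu_p\alpha}{m_\phi^2}=\frac{x_{28}^2R_{28}}{84\,\eta}>0.2\ {\rm fm}.$$

Hence $\sigma_p>5\times10^{-27}\,{\rm cm}^2$ and $T_{\rm R}\sigma_p>4.5\times10^{-28}\,{\rm cm}^2$. This is about seven times the weakest limit in table 2, so both windows are excluded.

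DM first binds to a nucleon at $x_{28}<10$, corresponding to $\alpha=3$–5 in [2]. Larger couplings also bind it to helium (appendix A.3), and are excluded by [4].

### 5.2 Repulsive Interaction

**Any potential.** The aperture limit and (2.5) first give $\sigma_p<(1.4,\,2.5,\,6.3)\times10^{-28}\,{\rm cm}^2$ at the three masses. This makes the rocket wall thin enough to use the full-sky limit. Bounding the signal by (2.4) and the shielding by (2.3), we have

$$T_{\rm X}\sigma_{28}\ge4\pi\Big(\frac1{28a_p}+\beta_{28}\Big)^{-2}\exp\!\big[-4.5\times10^{23}\,{\rm cm^{-2}}\,(27\eta_{\rm Al})^2\sigma_p\big]. \tag{5.2}$$

The logarithm of the right side is concave in $\ln a_p$. An interval of $\sigma_p$ is therefore excluded whenever both of its endpoints are.

At the aperture limits just quoted, the right side is $(4.8,\,5.4,\,2.8)\times10^{-26}\,{\rm cm}^2$. At $\sigma_p=(1.1,\,2.4,\,5.0)\times10^{-29}\,{\rm cm}^2$ it is $(0.70,\,1.36,\,2.32)\times10^{-26}\,{\rm cm}^2$. All six values exceed the full-sky limits in table 1. The second set of cross sections is thus our limit.

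**Without XQC.** In the model (5.1), $a_{27}<3$ fm at every coupling, so $T_{\rm R}>0.017$. At 2 GeV, table 2 then gives $\sigma_p<3.8\times10^{-27}\,{\rm cm}^2$.

This restricts $\alpha$, which lowers the largest possible $a_{27}$ and raises $T_{\rm R}$. Repeating the step gives successive limits of 6.8, 2.9, 1.9, 1.6 and 1.5, in units of $10^{-28}\,{\rm cm}^2$. The same procedure gives $(8,\,6,\,9)\times10^{-29}\,{\rm cm}^2$ at $m_X=(0.5,\,1,\,1.5)$ GeV. These limits hold for any value of $\epsilon$.

### 5.3 Dependence on Mediator Mass

The limits for arbitrary potentials require only the s-wave regime, or roughly $m_\phi\gtrsim100$ MeV. For a repulsive Yukawa potential with a point or extended nucleon, $1/\ell\le m_\phi/2$ (appendix A.4). For $m_\phi\le1$ GeV, the last two terms of (2.3) then sum to at most $0.44\,{\rm fm}^{-1}$ for silicon. Using (2.3) in place of (2.4) gives $\sigma_p<(3,\,4,\,6)\times10^{-30}\,{\rm cm}^2$.

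## 6 Final Limits and Conclusions

| Interaction | Nuclear treatment | 1 GeV | 1.5 GeV | 2 GeV |
|---|---|---|---|---|
| Any repulsive potential | many-body | 1.1 | 2.4 | 5.0 |
| Repulsive Yukawa, $m_\phi\le1$ GeV | many-body | 0.3 | 0.4 | 0.6 |
| Any attractive potential not binding to $^{28}$Si | many-body | 1.9 | 1.9 | 2.5 |
| Attractive Yukawa, any coupling | model of [2] | 1.9 | 1.9 | 2.5 |
| Repulsive Yukawa, ROSAT only | model of [2] | 6 | 9 | 15 |

*Table 3. Upper limits on $\sigma_p$ in units of $10^{-29}\,{\rm cm}^2$. The first four rows use XQC with $\epsilon=1$.*

Born scaling survives non-perturbatively as a one-sided bound. Together with (2.4), it converts nuclear limits into nucleon limits without a model of the potential or of the nuclear wave function.

For either sign, the limits in table 3 are about $10^4$ times stronger than those of [2] and at least 200 times stronger than the sign-independent limit of [4]. At 1 GeV they are six times stronger than the Lyman-$\alpha$ limit [5]. A sexaquark making up all of the DM must have $\alpha\lesssim0.06$ for $m_\phi=1$ GeV.

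Part of the gain over [2] comes from taking $\epsilon=1$. With $\epsilon=0.1$, the limit at 2 GeV in the model of [2] is still $1.5\times10^{-28}\,{\rm cm}^2$ for either sign. For repulsion this value needs no calorimeter at all.

Three limitations remain. Potentials that change sign are not covered. A general attractive potential that binds to silicon can sit at an anti-resonance, and is then constrained only by table 2 and section 4. Finally, the ROSAT limit uses a published mean rate, assumed ionization yields and an aluminum model of the spacecraft. An analysis of the archived events with a full mass model would test these assumptions.

## References

1. G. R. Farrar, arXiv:1708.08950.
2. X. Xu and G. R. Farrar, arXiv:2101.00142.
3. M. C. Digman, C. V. Cappiello, J. F. Beacom, C. M. Hirata and A. H. G. Peter, arXiv:1907.10618.
4. X. Xu and G. R. Farrar, arXiv:2112.00707.
5. K. K. Rogers, C. Dvorkin and H. V. Peiris, arXiv:2111.10386.
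6. W. Crumrine, D. Pang, E. O. Nadler, A. Benson and V. Gluscevic, arXiv:2606.10006.
7. J. Alvey, T. Bringmann and H. Kolesova, arXiv:2209.03360.
8. B. D. Wandelt et al., astro-ph/0006344; A. L. Erickcek, P. J. Steinhardt, D. McCammon and P. C. McGuire, arXiv:0704.0794.
9. M. S. Mahdawi and G. R. Farrar, arXiv:1709.00430 and arXiv:1804.03073.
10. L. Spruch and L. Rosenberg, Phys. Rev. 116 (1959) 1034.
11. F. J. Dyson, Phys. Rev. 106 (1957) 20.
12. G. Pólya and G. Szegő, *Isoperimetric Inequalities in Mathematical Physics* (Princeton, 1951).
13. L. L. Foldy, Phys. Rev. 67 (1945) 107; K. A. Brueckner, Phys. Rev. 89 (1953) 834.
14. D. McCammon et al., astro-ph/0205012.
15. CRESST Collaboration, arXiv:2506.09059.
16. SuperCDMS Collaboration, arXiv:1803.02903.
17. S. Sassi et al., arXiv:2206.06772.
18. E. Pfeffermann, U. G. Briel and M. J. Freyberg, Nucl. Instrum. Meth. A 515 (2003) 65; *ROSAT User's Handbook*, chapter 3.
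19. P. P. Plucinsky et al., Astrophys. J. 418 (1993) 519.
20. I. Katsioulas, P. Knights and K. Nikolopoulos, arXiv:2105.01414.
21. W. L. Xu, C. Dvorkin and A. Chael, arXiv:1802.06788.

## Appendix A: Proof of the Inequalities

### A.1 Minimum Principle

For states with $\Psi\to\psi_0$ as $r\to\infty$, define

$$\mathcal E[\Psi]=\int d^3r\,\Big[\frac{\|\nabla_r\Psi\|^2}{2\mu_A}+\Big\langle\Psi\Big|H_A+\sum_iV_i\Big|\Psi\Big\rangle\Big].$$

Inner products run over the nuclear variables. A subscript $i$ on a function means that it is evaluated at $|\mathbf r-\boldsymbol\xi_i|$.

The exact zero-energy solution behaves as $\Psi_*\to(1-a_A/r)\psi_0$. Integrating by parts gives

$$\mathcal E[\Psi]=\frac{2\pi a_A}{\mu_A}+\mathcal E[\Psi-\Psi_*].$$

The last term is non-negative when $H\ge0$, which is automatic for $V\ge0$. Therefore [10]

$$\frac{2\pi a_A}{\mu_A}=\min_\Psi\mathcal E[\Psi]. \tag{A.1}$$

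Now let $F$ be a real, translation-invariant function of the particle positions, symmetric in the nucleons. Then $F\psi_0$ is properly antisymmetric. Since $H_A\psi_0=0$,

$$\langle F\psi_0|H_A|F\psi_0\rangle=\tfrac12\langle\psi_0|[F,[H_A,F]]|\psi_0\rangle.$$

Forces at most linear in momentum drop out of the double commutator. In single-particle coordinates, with $\langle\cdot\rangle$ the average in $\psi_0$, this leaves

$$\mathcal E[F\psi_0]=\int d^3r\,\Big\langle\frac{|\nabla_XF|^2}{2m_X}+\sum_i\frac{|\nabla_iF|^2}{2m_p}+\sum_iV_iF^2\Big\rangle. \tag{A.2}$$

Below, $U=2\mu_pV$, and $f$ is the two-body solution of $\nabla^2f=Uf$ with $f\to1-a_p/r$. It satisfies

$$\int Uf=\int\big(|\nabla f|^2+Uf^2\big)=4\pi a_p. \tag{A.3}$$

### A.2 Repulsive Potentials

**Upper bound on $a_A$.** For $V\ge0$, the function $f$ is non-negative and increasing. Take $F=\min_if_i$, which is $f$ evaluated at the distance to the nearest nucleon.

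Only that nucleon contributes to the gradients in (A.2). The kinetic terms therefore equal $|\nabla f|^2/2\mu_p$ for that nucleon, which is at most $\sum_i|\nabla f_i|^2/2\mu_p$. Also $V_iF^2\le V_if_i^2$ for each $i$.

By (A.3), $\mathcal E\le2\pi Aa_p/\mu_p$. Then (A.1) gives $a_A\le A\eta a_p$.

**Lower bound on $a_A$.** The function $1-f$ is the electrostatic potential of the non-negative radial charge $q=Uf$, whose total is $4\pi a_p$. Define $\ell$ by

$$\int|\nabla f|^2=\iint\frac{q(\mathbf x)q(\mathbf y)}{4\pi|\mathbf x-\mathbf y|}\equiv\frac{4\pi a_p^2}{\ell}. \tag{A.4}$$

By (A.3), $\int Uf^2=4\pi(a_p-a_p^2/\ell)$. This is non-negative, so $\ell\ge a_p$.

By Newton's theorem, the potential of a non-negative radial charge never exceeds that of an equal point charge at its center. Applying this twice gives

$$\int\nabla f_i\cdot\nabla f_j\le\frac{4\pi a_p^2}{r_{ij}}\qquad(i\ne j). \tag{A.5}$$

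Dropping the non-negative term $H_A$ from $\mathcal E[\Psi_*]$ gives

$$4\pi a_A\ge\int d^3r\,\Big[\|\nabla_r\Psi_*\|^2+\eta\sum_i\langle\Psi_*|U_i|\Psi_*\rangle\Big]. \tag{A.6}$$

Fix the nuclear variables. For any real $\lambda$,

$$\int\Big|\nabla\Psi_*-\lambda\psi_0\sum_i\nabla f_i\Big|^2+\eta\sum_i\int U_i\Big|\Psi_*-\frac\lambda\eta\psi_0f_i\Big|^2\ge0.$$

On expanding the squares, the terms linear in $\lambda$ reduce to surface terms:

$$\int\big(\nabla\Psi_*\cdot\nabla f_i+U_if_i\Psi_*\big)=4\pi a_p\psi_0.$$

The terms quadratic in $\lambda$ are given by (A.4) and bounded by (A.5). Summing over the nuclear variables and using (A.6), we obtain

$$a_A\ge2\lambda Aa_p-\lambda^2D,\qquad D=\frac{Aa_p}{\eta}+\Big(1-\frac1\eta\Big)\frac{Aa_p^2}{\ell}+A(A-1)a_p^2\Big\langle\frac1{r_{12}}\Big\rangle.$$

The choice $\lambda=Aa_p/D$ gives $1/a_A\le D/(Aa_p)^2$, which is the right inequality in (2.3). Since $\eta\ge1$ and $\ell\ge a_p$, (2.4) follows.

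### A.3 Attractive Potentials

**Binding to a nucleon implies binding to the nucleus.** Let $\varphi>0$ be a two-body ground state with energy $-E_b\le0$, so that $\nabla^2\varphi=2\mu_p(V+E_b)\varphi$. Then

$$\int\nabla\varphi_i\cdot\nabla\varphi_j=2\mu_p\int(|V_i|-E_b)\varphi_i\varphi_j.$$

Insert $F=\sum_i\varphi_i$ in (A.2) and discard non-positive terms. Because $\mu_p<m_X$,

$$\mathcal E\le-\Big(2-\frac{\mu_p}{m_X}\Big)\sum_{i\ne j}\Big\langle\int|V_i|\varphi_i\varphi_j\Big\rangle<0.$$

For a zero-energy resonance, cutting off $\varphi$ at a large radius changes $\mathcal E$ by an arbitrarily small amount. In both cases $H$ has spectrum below zero.

**Proof of (2.2).** If $H\ge0$, there is consequently no two-body bound state or zero-energy resonance, and $f$ has no node. It follows that $a_p<0$ by (A.3), and that

$$g(\mathbf x)\equiv f(\mathbf x)-1=\int d^3y\,\frac{|U(\mathbf y)|f(\mathbf y)}{4\pi|\mathbf x-\mathbf y|}\ge0.$$

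Take $F=1+\sum_ig_i$. For each $i$ we may write $F=f_i+S_i$, where $S_i=\sum_{j\ne i}g_j\ge0$.

Cross terms in the kinetic energy arise only from $\nabla_X$, and they satisfy

$$\int\nabla g_i\cdot\nabla g_j=2\mu_p\int|V_i|f_ig_j.$$

Equations (A.2) and (A.3) then give

$$\mathcal E=\frac{2\pi Aa_p}{\mu_p}-\sum_i\Big\langle\int|V_i|\,S_i\Big[\Big(2-\frac{\mu_p}{m_X}\Big)f_i+S_i\Big]\Big\rangle\le\frac{2\pi Aa_p}{\mu_p}.$$

With (A.1), this proves (2.2).

### A.4 Range of a Yukawa Potential

By (A.4), $1/\ell$ is the mean of $1/|\mathbf x-\mathbf y|$ over two points drawn from the normalized charge $q$. For a radial distribution, this equals the mean of $1/\max(|\mathbf x|,|\mathbf y|)$.

Weighting $U$ by the increasing function $f$ moves charge outward. Replacing $q$ by $U$ can therefore only increase the mean.

For a Yukawa potential smeared over a non-negative radial source, the normalized Fourier transform of $U$ is at most $m_\phi^2/(k^2+m_\phi^2)$ in magnitude. Hence

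$$\frac1\ell\le\frac2\pi\int_0^\infty\frac{m_\phi^4\,dk}{(k^2+m_\phi^2)^2}=\frac{m_\phi}2.$$

## Appendix B: Event Rates

In s-wave scattering at speed $v$, the recoil energy is uniform between zero and $2\mu_A^2v^2/m_A$. The minimum speed for a recoil of energy $E_j$ is $u_j=\sqrt{m_AE_j/2}\,/\mu_A$.

With $P(\mathbf v)$ the velocity distribution in the Earth's frame,

$$\Delta G=G(u_1)-G(u_2),\qquad G(u)=\int_{v>u}d^3v\,P(\mathbf v)\,v\Big(1-\frac{u^2}{v^2}\Big)=2\int_u^\infty u'I(u')\,du'.$$

Here $I(u)=\int_{v>u}d^3v\,P/v$ is the usual halo integral, a combination of error functions. Simpson's rule gives:

| $u/v_0$ | 0 | 0.5 | 0.75 | 1 | 1.25 | 1.5 | 1.75 | 2 | 2.25 | 2.5 | 3 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $G$ [km/s] | 329 | 287 | 240 | 186 | 132 | 86 | 51 | 27 | 12 | 5.0 | 0.4 |

The endpoints $(u_1,u_2)/v_0$, in units of ${\rm GeV}/\mu_A$, are:

- $(0.933,\,1.76)/\sqrt\epsilon$ for silicon in XQC;
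- $(0.560,\,1.48)$ for hydrogen in ROSAT;
- $(7.89,\,13.1)$ for argon in ROSAT.

The XQC aperture is a cone of solid angle $\Omega=0.8$ sr whose axis is $60^\circ$ from the wind. Over this cone, the angle $\theta$ to the wind has mean cosine 0.468 and never exceeds $90^\circ$.

Write $y=v/v_0$, $y_j=u_j/v_0$ and $y_E=232/220$. Every speed below $y_{\max}=(544^2-232^2)^{1/2}/220=2.24$ is then allowed by the escape cutoff throughout the cone.

Jensen's inequality, applied to the angular average of $\exp(2yy_E\cos\theta)$, gives with $w=0.468\,y_E$

$$\Delta G_{\rm ap}\ge\frac{\Omega v_0}{\pi^{3/2}}\,e^{w^2-y_E^2}\int_{y_1}^{y_{\max}}y\,\big[\min(y^2,y_2^2)-y_1^2\big]\,e^{-(y-w)^2}dy.$$

The prefactor is 13.3 km/s. For $\epsilon=1$ the integral is 0.66, 0.64 and 0.48 at $m_X=1$, 1.5 and 2 GeV. For $\epsilon=0.1$ it is 0.15 at 2 GeV. These give the values of $\Delta G_{\rm ap}$ in table 1.
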